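\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\Manst}{\mathbf{Man^c_{st}}}
\newcommand{\Manc}{\mathbf{Man^c}}
\newcommand{\Mangc}{\mathbf{Man^{gc}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\title{Necessary and sufficient conditions for\\ fibre products of manifolds with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
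Several transversality conditions have been given for the existence of a fibre product $X\times_ZY$ of manifolds with corners. We determine the exact condition. For arbitrary smooth maps, $X\times_ZY$ exists, and continues to exist locally when parameters are added to the maps, if and only if the maps are transverse along the strata and satisfy an explicit condition on monoids. For generic pairs of maps, and for all b-transverse pairs, the monoid condition is necessary and sufficient for existence alone. These results hold for strongly smooth maps, for b-maps, and for manifolds with generalized corners.

We deduce that Joyce's c-transversality does not guarantee a fibre product, and identify the lattice condition which must be added to it. We also classify the maps along which all fibre products exist.
\end{abstract}

\section{Introduction}
\label{s1}

Transverse maps $f:X\to Z$, $g:Y\to Z$ of manifolds without boundary have a fibre product. Once corners are allowed, there is more than one useful class of smooth maps, and more than one notion of transversality. Joyce \cite{Joyc1} introduced the maps now called {\it strongly smooth}. He proved \cite[Th.~6.4]{Joyc1} that such $f,g$ have a fibre product if at each common value both the tangent spaces, and the tangent spaces to the strata, are transverse. Kottke and Melrose \cite{KoMe} considered Melrose's larger class of {\it b-maps}, and showed that the set-theoretic fibre product of {\it b-transverse\/} maps is a union of binomial varieties. Joyce \cite{Joyc2} then enlarged the objects to {\it manifolds with g-corners}. He proved that b-transverse interior maps have a fibre product in the category of interior maps \cite[Th.~4.27]{Joyc2}, and gave a stronger condition, {\it c-transversality}, for a fibre product in the category of all smooth maps \cite[Th.~4.28]{Joyc2}. Francis-Staite and Joyce \cite{FrJo} study related questions for $C^\infty$-schemes with corners.

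These transversality conditions are offered as sufficient conditions, and the later ones apply only to interior maps. Our aim is to find conditions which are also necessary. We work simultaneously with strongly smooth maps, with b-maps, and with all smooth maps of manifolds with g-corners.

Say that a fibre product exists {\it stably\/} if it exists locally for every family of maps deforming $f,g$, with the parameters included in the domains. For manifolds without boundary this turns out to be equivalent to transversality, so it is a natural property by which to decide what transversality should mean at corners. Our first main result, Theorem \ref{thmA}, characterizes stable existence with no hypothesis on $f,g$. For strongly smooth maps it keeps the second of the two conditions of \cite{Joyc1}, and replaces the first by a strictly weaker condition on a finite graph. Our second main result, Theorem \ref{thmB}, characterizes existence itself for a class of pairs which includes generic pairs, b-transverse pairs, and clean intersections of manifolds without boundary. We do not characterize existence for all remaining pairs. Remark \ref{remjet} shows that no pointwise condition on Taylor series can do so.

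Part of our condition is arithmetic, and is not implied by c-transversality. The maps $f(x_1,x_2)=x_1^2x_2$ and $g(y)=y^2$ to $[0,\infty)$ are c-transverse, but have no fibre product in the category of all smooth maps. Thus \cite[Th.~4.28]{Joyc2} needs an extra hypothesis, and Corollary \ref{corc} gives the weakest possible one. The theorem \cite[Th.~4.27]{Joyc2} on the category of interior maps is not affected.

Section \ref{s2} recalls the three categories, and \S\ref{s3} describes the solutions of $f(x)=g(y)$ near a corner. The main results are stated in \S\ref{s4}, with consequences and examples. In \S\ref{s5} we classify the maps along which all fibre products exist. The three theorems are proved in \S\ref{s6}--\S\ref{s8}.

\section{Manifolds with corners and g-corners}
\label{s2}

The definitions in this section are those of \cite[\S 2--\S 3]{Joyc2}.

\begin{dfn}
A {\it toric monoid\/} $P$ is the set of lattice points in a strictly convex rational polyhedral cone of full dimension. The lattice is written $P^\gp$, and $\rank P$ is its rank. We call $P$ {\it free\/} if $P\cong\N^n$. A {\it face\/} $F$ of $P$ is its intersection with a face of the cone. Then $F^\gp$ is a direct summand of $P^\gp$, and $P/F$ denotes the image of $P$ in $P^\gp/F^\gp$.

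Let $X_P$ be the space of monoid morphisms $P\to([0,\infty),\cdot)$, and $\lambda_p:X_P\to[0,\infty)$ the evaluation at $p\in P$. At each point of $X_P$, the $p$ with $\lambda_p\ne0$ form a face $F$. The points with a given $F$ form a {\it stratum\/} $X_F^\circ$, a manifold of dimension $\rank F$ with closure $X_F$. On $X_F^\circ$ the function $\lambda_p$ makes sense for all $p\in F^\gp$. The stratum of $F=0$ is a point, the {\it vertex\/} $0$, and the stratum of $F=P$ is the {\it interior}.
\end{dfn}

\begin{dfn}
A real function on an open set in $X_P\times\R^d$ is {\it smooth\/} if locally it is a smooth function of finitely many $\lambda_p$ and the coordinates $u$ on $\R^d$. A map to $[0,\infty)$ is {\it smooth\/} if locally it is either zero, or $\lambda_p\exp\varphi$ with $\varphi$ a smooth real function. A map to $X_Q\times\R^c$ is {\it smooth\/} if it pulls each $\lambda_q$ back to a smooth map to $[0,\infty)$, and its components in $\R^c$ are smooth real functions.

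A {\it manifold with g-corners\/} $V$ is a second countable Hausdorff space with a maximal atlas of smoothly compatible charts in such models. Its interior is written $V^\circ$, and a smooth map is {\it interior\/} if it preserves interiors. We use three categories:
\begin{itemize}
\item $\Mangc$ consists of manifolds with g-corners and all smooth maps.
\item $\Manc$ is the full subcategory of {\it manifolds with corners}, for which the $P$ are free. Its morphisms are the b-maps of Melrose.
\item $\Manst$ has the objects of $\Manc$, and {\it strongly smooth\/} maps: each boundary coordinate pulls back locally to zero, to a positive function, or to a boundary coordinate times a positive function. This is the category of \cite{Joyc1}.
\end{itemize}
Throughout, $\cC$ is any one of these. We allow components of different dimensions. A fibre product exists in the subcategory of objects of pure dimension exactly when it exists in our sense and has pure dimension, since the universal property can be tested on connected objects.
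\end{dfn}

Every point $v\in V$ has a {\it centred chart\/} in some $X_R\times\R^k$, in which $v=(0,0)$. We write $S_v=0\times\R^k$ for the stratum through $v$. A smooth germ taking $v$ to $v'$ maps $S_v$ into $S_{v'}$. At a point of the stratum of a face $R_1\subseteq R$, a centred chart has monoid $R/R_1$.

The nonzero germs at $v$ of smooth maps to $[0,\infty)$ form a monoid $I_v$ under multiplication. Each is uniquely of the form $\lambda_r\exp\varphi$, so
\begin{equation}
I_v\cong R\times C^\infty_v.
\label{eqI}
\end{equation}
In particular $I_v^\gp$ is torsion-free, and $I_v$ is saturated in it.

If $V$ is connected and $\phi:V\to X_P\times\R^d$ is smooth, each $\lambda_p\circ\phi$ is either identically zero or positive on $V^\circ$. The $p$ of the second kind form a face $F$, the {\it type\/} of $\phi$. Then $\phi$ maps $V$ into $X_F\times\R^d$, and $V^\circ$ into $X_F^\circ\times\R^d$. Precomposing with an interior map does not change the type.

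We need the following standard form of the inverse function theorem.

\begin{lem}
\label{lemift}
Let $\Psi$ be a smooth germ from $(X_P\times\R^d,0)$ to itself with $\Psi^*\lambda_p=\lambda_p\exp\eta(p)$ and $\Psi^*u=u'$, where $\eta:P^\gp\to C^\infty_0$ is additive and $\partial u'/\partial u$ is invertible at $0$. Then $\Psi$ is a diffeomorphism near $0$.
\end{lem}

\begin{proof}
Embed $X_P$ in $\R^n$ using generators $p_1,\ldots,p_n$ of $P$. Extend $u'$ and $\eta$ smoothly to $\R^n\times\R^d$, keeping $\eta$ additive by extending it on a basis. Then $\Theta(\xi,u)=((\xi_i\exp\eta(p_i))_{i},u')$ extends $\Psi$, and its Jacobian at $0$ is block triangular and invertible. The local inverse multiplies the $i$th coordinate by $\exp(-\eta(p_i)\circ\Theta^{-1})$. As $p\mapsto-\eta(p)\circ\Theta^{-1}$ is additive, $\Theta^{-1}$ restricts to a smooth map of $X_P\times\R^d$ to itself.
\end{proof}

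\section{Describing solutions near a corner}
\label{s3}

Let $f:X\to Z$ and $g:Y\to Z$ be morphisms in $\cC$. Put $M=X\times Y$, regard $f,g$ as maps on $M$, and let $\Sigma\subseteq M$ be the closed set where they agree. A {\it solution\/} is a smooth map $\phi:V\to M$ with image in $\Sigma$. A fibre product is a solution $\iota:W\to M$ in $\cC$ through which every solution in $\cC$ factors uniquely. Taking $V$ to be a point shows that $\iota$ is a bijection onto $\Sigma$. We do not assume that it is an immersion or a homeomorphism.

We say that the fibre product {\it exists near\/} $m\in\Sigma$ if it exists after restriction to some product neighbourhood $U$ of $m$. This persists when $U$ is made smaller. By uniqueness, local fibre products glue. The result is Hausdorff as it injects continuously into $M$, and second countable as countably many $U$ cover $\Sigma$. So $X\times_ZY$ exists if and only if it exists near every $m\in\Sigma$.

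Fix $m=(x,y)\in\Sigma$, with $z=f(x)=g(y)$. Choose centred charts at $x,y,z$. They give models $X_P\times\R^d$ for $M$, where $P=P_x\times P_y$, and $X_Q\times\R^c$ for $Z$. For $q\in Q$ write
\begin{equation}
f^*\lambda_q=\lambda_{\alpha(q)}\exp A(q),\qquad g^*\lambda_q=\lambda_{\beta(q)}\exp B(q),
\label{eqab}
\end{equation}
with the convention that $\lambda_\infty=0$. Then $\alpha,\beta:Q\to P\cup\{\infty\}$ are monoid morphisms with $\alpha^{-1}(0)=\beta^{-1}(0)=0$, and $A,B$ are additive on the faces where $\alpha,\beta$ respectively are finite. Put $D=A-B$, and let $h$ be the difference of the $\R^c$ components of $f$ and $g$.

\begin{dfn}
\label{dfnactive}
A face $F$ of $P$ is {\it admissible\/} if $\alpha^{-1}(F)=\beta^{-1}(F)$. In this case write $G_F$ for this face of $Q$, and define
\begin{gather*}
\delta_F=\alpha-\beta:G_F^\gp\longrightarrow F^\gp,\qquad K_F=\Ker\delta_F,\\
N_F=\{\rho\in\Hom(F^\gp,\Z):\rho\circ\delta_F=0\}.
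\end{gather*}
An admissible face $F$ is {\it active\/} if
\begin{itemize}
\item[(a)] some $\rho\in N_F$ is positive on $F\setminus\{0\}$, and
\item[(b)] $D(q)$ vanishes at $m$ for all $q\in K_F$.
\end{itemize}
A face $F$ is {\it visible\/} if $X_F^\circ\times\R^d$ contains points of $\Sigma$ arbitrarily close to $m$.
\end{dfn}

These notions do not depend on the charts. For (b), rescaling the $\lambda_p$ by $\exp\eta(p)$ changes $D(q)$ by $\eta(\delta_Fq)=0$, and rescaling the $\lambda_q$ changes $A(q)$ and $B(q)$ by the same amount at $m$. Any admissible face with $G_F=0$ is active. The face $0$ is always active and visible.

\begin{lem}
\label{lemvis}
Every visible face is active.
\end{lem}

\begin{proof}
On $X_F^\circ\times\R^d$ we have $f^*\lambda_q>0$ exactly when $\alpha(q)\in F$, and similarly for $g$. So a visible $F$ is admissible, and at points of $\Sigma$ in its stratum
\begin{equation}
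\lambda_{\delta_Fq}=\exp(-D(q))\quad\text{for all } q\in G_F^\gp.
\label{eqbin}
\end{equation}
Let such points tend to $m$. Taking $q\in K_F$ gives (b). If (a) failed, separation of rational cones would give $q\in G_F^\gp$ with $\delta_Fq\in F\setminus\{0\}$. The left side of \eqref{eqbin} would then tend to zero, and the right side would not.
\end{proof}

\begin{dfn}
\label{dfnbranch}
Let $F$ be active, and let $\pi_F$ be the projection from $F^\gp$ to its quotient by the saturation of the image of $\delta_F$. This quotient is the lattice dual to $N_F$. Let $F'$ be the set of its points in the cone spanned by $\pi_F(F)$. By (a), $F'$ is a toric monoid and $F\cap\Ker\pi_F=0$. Every element of $F'$ has a positive multiple in $\pi_F(F)$.

Choose a splitting $G_F^\gp=K_F\oplus L$. As $\delta_F$ is injective on $L$ and $C^\infty_0$ is divisible, there is an additive $\eta:F^\gp\to C^\infty_0$ with $\eta\circ\delta_F=D$ on $L$. By Lemma \ref{lemift}, $\tilde\lambda_p=\lambda_p\exp\eta(p)$ and $u$ are coordinates on $X_F\times\R^d$ near $0$. Near $0$ define
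\begin{gather*}
j_F:X_{F'}\times\R^d\longrightarrow X_F\times\R^d\subseteq M,\qquad j_F^*\tilde\lambda_p=\lambda_{\pi_F(p)},\quad j_F^*u=u,\\
\Phi_F=(h,D|_{K_F})\circ j_F:X_{F'}\times\R^d\longrightarrow\R^c\oplus\Hom(K_F,\R).
\end{gather*}
Then $\Phi_F(0)=0$ by (b). The map $j_F$ is smooth, and is a homeomorphism onto its image, since each $\lambda_{p'}$ for $p'\in F'$ is a root of some $j_F^*\tilde\lambda_p$.
\end{dfn}

\begin{prop}
\label{propbranch}
Let $U$ be a small enough neighbourhood of $m$, and $V$ a connected manifold with g-corners. Every solution $\phi:V\to U$ has visible type. If $F$ is active, the solutions of type $F$ are exactly the maps $j_F\circ\phi'$, where $\phi':V\to j_F^{-1}(U)$ is interior and $\Phi_F\circ\phi'=0$.
\end{prop}

\begin{proof}
Take $U$ so small that $\Sigma\cap U$ meets only the strata of visible faces, and all the $j_F$ are defined over $U$. The first claim follows.

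Let $\phi$ have active type $F$. For $q\notin G_F$ both $f^*\lambda_q$ and $g^*\lambda_q$ pull back to zero. So $\phi$ is a solution if and only if $h\circ\phi=0$ and \eqref{eqbin} holds on $\phi(V^\circ)$. For $q\in K_F$, \eqref{eqbin} says that $D(q)\circ\phi=0$. For $q\in L$ it says that $\phi^*\tilde\lambda_{\delta_Fq}=1$. The latter condition means that at each $v\in V$, the morphism $F^\gp\to I_v^\gp$, $p\mapsto\phi^*\tilde\lambda_p$, kills the image of $\delta_F$. As $I_v^\gp$ is torsion-free, this holds if and only if the morphism factors through $\pi_F$. As $I_v$ is saturated, the induced morphism then takes $F'$ into $I_v$. This is the same as a factorization $\phi=j_F\circ\phi'$ with $\phi'$ interior. The remaining conditions are $\Phi_F\circ\phi'=0$.
\end{proof}

\begin{rem}
For b-transverse maps, the reduction to binomial equations and the use of the monoids $F'$ go back to Kottke and Melrose \cite[\S 9, \S 11]{KoMe} and Joyce \cite[\S 4.3]{Joyc2}. The space which \cite[Th.~B]{KoMe} calls a universal fibre product is assembled from pieces indexed by faces, and need not map bijectively to $\Sigma$. It is therefore a different object from the categorical fibre product considered here.
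\end{rem}

The next definition expresses that the solutions of the various types are the faces of a single local model.

\begin{dfn}
\label{dfncon}
A set $\mathcal F$ of active faces is {\it conical}, with {\it top face\/} $F\in\mathcal F$, if every $F_1\in\mathcal F$ is contained in $F$, and
\begin{itemize}
\item[(i)] some $\rho\in N_F$ is zero on $F_1$ and positive on $F\setminus F_1$, and
\item[(ii)] the restriction map $N_F\to N_{F_1}$ is surjective.
\end{itemize}
\end{dfn}

\begin{ex}
\label{exgraph}
Suppose $f,g$ are strongly smooth. The generators of $P$ are the local boundary components of $X$ at $x$ and of $Y$ at $y$, and those of $Q$ are the local boundary components of $Z$ at $z$. Let $\Gamma$ be the graph whose vertices are $\infty$ and the generators of $P$, with an edge from $\alpha(q)$ to $\beta(q)$ for each generator $q$ of $Q$. Call a component of $\Gamma$ {\it balanced\/} if it does not contain $\infty$, and the numbers $D(q)(m)$, with signs given by the orientations of the edges, sum to zero round each of its cycles.

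A face $F$ is admissible when its generators form a union $\Gamma_F$ of components not containing $\infty$. Then $K_F=H_1(\Gamma_F;\Z)$ and $N_F=H^0(\Gamma_F;\Z)$. So the active faces are the unions of balanced components, and the set of all of them is conical. The monoid $F'$ is free on the components of $\Gamma_F$, and $\pi_F$ maps the generators of $F$ onto the generators of $F'$. In particular $j_F$ is strongly smooth.
\end{ex}

\section{Existence of fibre products}
\label{s4}

\begin{dfn}
An {\it unfolding\/} of $f$ at $x$ is a morphism $\tilde f$ in $\cC$ from a neighbourhood of $(x,0)$ in some $X\times\R^n$ to $Z$, with $\tilde f(\,\cdot\,,0)=f$. The fibre product {\it exists stably at\/} $m=(x,y)$ if for all unfoldings $\tilde f,\tilde g$ of $f,g$ at $x,y$, the fibre product of $\tilde f,\tilde g$ exists near $((x,0),(y,0))$.
\end{dfn}

The case $n=0$ is allowed, so stable existence implies existence near $m$. Our first main result is proved in \S\ref{s7}.

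\begin{thm}
\label{thmA}
Let $f:X\to Z$ and $g:Y\to Z$ be arbitrary morphisms in $\cC$, and $m=(x,y)\in\Sigma$. The fibre product exists stably at $m$ if and only if both of the following hold:
\begin{itemize}
\item[{\rm(T)}] $T_zS_z=\mathrm df(T_xS_x)+\mathrm dg(T_yS_y)$.
\item[{\rm(C)}] The set of active faces is conical, its top face $F$ has $K_F=0$, and if $\cC=\Manc$ then $F'$ is free.
\end{itemize}
If they hold at every $m\in\Sigma$, then $X\times_ZY$ exists in $\cC$, and as a topological space it is $\Sigma$. Near $m$ it is modelled on $X_{F'}\times\R^{d-c}$, and $R_1\mapsto F\cap\pi_F^{-1}(R_1)$ is a bijection from the faces of $F'$ to the active faces.
\end{thm}

The last statement describes the corners of every stable fibre product, without the strong transversality assumed in \cite[Th.~6.11]{Joyc1}. Next we consider existence without stability.

\begin{dfn}
\label{dfntame}
We call $f,g$ {\it log transverse\/} at $m$ if $\partial\Phi_F/\partial u$ is surjective at $0$ for every active face $F$. We call $f,g$ {\it tame\/} at $m$ if for every visible face $F$ there is a change of the coordinates $u$ on $X_{F'}\times\R^d$, as in Lemma \ref{lemift} with $\eta=0$, after which $\Phi_F^{-1}(0)$ is near $0$ equal to
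\[
W_F=X_{F'}\times\R^{k(F)}\times0.
\]
\end{dfn}

For $F=0$, surjectivity of $\partial\Phi_F/\partial u$ is condition (T). If $f,g$ are log transverse, we can use the components of $\Phi_F$ as coordinates. Hence they are tame, every active face is visible, and
\begin{equation}
k(F)=d-c-\rank K_F.
\label{eqk}
\end{equation}
For manifolds without boundary, tameness says only that $\Sigma$ is a submanifold near $m$. Our second main result is proved in \S\ref{s6}.

\begin{thm}
\label{thmB}
Let $f,g$ be morphisms in $\cC$ which are tame at $m$. The fibre product exists near $m$ if and only if the set of visible faces is conical, $k(F_1)$ is the same for all visible $F_1$, and, if $\cC=\Manc$, the top face $F$ has $F'$ free. It is then given near $m$ by $j_F:W_F\to M$.

In particular, if $f,g$ are log transverse at $m$, the fibre product exists near $m$ if and only if\/ {\rm(C)} holds.
\end{thm}

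So for log transverse pairs, existence and stable existence are equivalent. The next proposition shows that such pairs are plentiful. Recall \cite[Def.~4.24]{Joyc2} that interior maps $f,g$ are {\it b-transverse\/} if their b-derivatives are jointly surjective at each $m\in\Sigma$. In our coordinates this says that
\begin{equation}
\begin{aligned}
\Hom(P^\gp,\R)\oplus\R^d&\longrightarrow\Hom(Q^\gp,\R)\oplus\R^c,\\
(\rho,\xi)&\longmapsto(\rho\circ\delta_P+\partial_\xi D,\ \partial_\xi h)
\end{aligned}
\label{eqbt}
\end{equation}
is surjective, where the derivatives are taken at $m$.

\begin{prop}
\label{propgen}
{\bf(a)} B-transverse interior maps are log transverse at every point of\/ $\Sigma$.

{\bf(b)} Let $Z=X_Q\times\R^c$, and let $\tau=(\tau_1,\tau_2)\in\Hom(Q^\gp,\R)\times\R^c$ act on $Z$ by multiplying $\lambda_q$ by $\exp\tau_1(q)$ and translating by $\tau_2$. For any smooth $f,g$ and almost every $\tau$, the maps $\tau\circ f,g$ are log transverse wherever they agree.
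\end{prop}

\begin{proof}
For (a), restrict the first component of \eqref{eqbt} to $K_F\subseteq K_P$. This kills $\rho\circ\delta_P$, and shows that $\partial\Phi_F/\partial u$ is surjective.

For (b), cover $M$ by countably many sets $S$, each open in the stratum $0\times\R^d$ of a centred chart on which \eqref{eqab} holds. We use the given coordinates on $Z$, so $Q_0=\alpha^{-1}(0)$ may now be nonzero. For each $F$ with $\alpha^{-1}(F)=\beta^{-1}(F)$ define $K_F$ as before, and consider
\[
(h,D|_{K_F}):S\longrightarrow\R^c\oplus\Hom(K_F,\R).
\]
Replacing $f$ by $\tau\circ f$ adds to this map the image of $\tau$ under a linear surjection. By Sard's theorem, for almost every $\tau$, zero is a regular value of all these countably many maps. If the maps agree at $m\in S$, then $Q_0=\beta^{-1}(0)$. A centred chart at their common value has monoid $Q/Q_0$. Its real coordinates are, up to constants, those of $\R^c$ and the $\log\lambda_q$ for $q$ in a basis of $Q_0^\gp\subseteq K_F$. In this chart, for active $F$, the map $\Phi_F|_S$ agrees with the displayed one up to a linear isomorphism. This proves (b).
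\end{proof}

We now compare our criterion with those of \cite{Joyc1} and \cite{Joyc2}.

\begin{cor}
\label{corst}
Let $f,g$ be strongly smooth. In each of the three categories, the fibre product exists stably at $m$ if and only if\/ {\rm(T)} holds and every balanced component of the graph $\Gamma$ of Example\/ {\rm\ref{exgraph}} is a tree. These conditions hold if $f,g$ are transverse in the sense of\/ {\rm\cite[Def.~6.1]{Joyc1}}.
\end{cor}

\begin{proof}
The first claim is Theorem \ref{thmA} together with Example \ref{exgraph}. Transversality in \cite{Joyc1} consists of (T) and $T_zZ=\mathrm df(T_xX)+\mathrm dg(T_yY)$. It implies surjectivity of the map induced on the normal spaces to the strata, which is
\[
(v_p)_p\longmapsto\bigl(e^{A(q)(m)}v_{\alpha(q)}-e^{B(q)(m)}v_{\beta(q)}\bigr)_q,\qquad v_\infty=0.
\]
This map is a direct sum over the components of $\Gamma$, and has nonzero kernel on each balanced component. So such a component has fewer edges than vertices, and is a tree.
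\end{proof}

In our notation, interior maps $f,g$ are {\it c-transverse\/} \cite[Def.~4.24]{Joyc2} if they are b-transverse, and at every $m\in\Sigma$ the map $\delta_P$ is injective and some $\rho\in N_P$ is positive on $P\setminus\{0\}$.

\begin{cor}
\label{corc}
C-transverse maps $f,g$ have a fibre product in $\Mangc$ if and only if $N_P\to N_{F_1}$ is surjective for every $m\in\Sigma$ and every active face $F_1$ at $m$. This holds if $\delta_P$ has torsion-free cokernel at every $m\in\Sigma$.
\end{cor}

\begin{proof}
The maps are log transverse, and $P$ is active with $K_P=0$. Let $F_1$ be active, and so visible, and choose $m'\in\Sigma$ in its stratum. At $m'$ the monoids are $P/F_1$ and $Q/G_{F_1}$, and $\delta_P$ is replaced by the induced map $\bar\delta$. C-transversality at $m'$ gives Definition \ref{dfncon}(i). So (C) reduces to Definition \ref{dfncon}(ii), and Theorem \ref{thmB} gives the first claim.

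If the injective map $\bar\delta$ has torsion-free cokernel, its dual is surjective. Extend an element of $N_{F_1}$ to $\rho:P^\gp\to\Z$. Then $\rho\circ\delta_P$ vanishes on $G_{F_1}$, so we can correct $\rho$ by an element of $\Hom((P/F_1)^\gp,\Z)$ to make it lie in $N_P$.
\end{proof}

\begin{ex}
\label{exmain}
{\bf(a)} Let $f:[0,\infty)^2\to[0,\infty)$ be $f(x_1,x_2)=x_1^2x_2$, and $g:[0,\infty)\to[0,\infty)$ be $g(y)=y^2$. These are c-transverse. Indeed, at the three kinds of point over $0$ the vector $\delta_P(1)$ is $(2,1,-2)$, $(2,-2)$ or $(1,-2)$, and each is nonzero and is annihilated by a positive vector. At the origin,
\[
N_P=\{\rho\in\Z^3:2\rho_1+\rho_2=2\rho_3\}.
\]
The face $F_1$ generated by $x_2$ is active, with $N_{F_1}=\Z$, but $\rho\mapsto\rho_2$ has image $2\Z$. So {\it there is no fibre product in $\Mangc$ or $\Manc$}, contrary to \cite[Th.~4.28]{Joyc2}.

One can see the obstruction directly. The set $\Sigma$ is part of the Whitney umbrella. The universal interior solution is $(s,t)\mapsto(s,t^2,st)$ on $[0,\infty)^2$, which is a homeomorphism onto $\Sigma$. The smooth solution $r\mapsto(0,r,0)$ on $[0,\infty)$ lifts only to $r\mapsto(0,\sqrt r)$, which is not smooth.
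\smallskip

\noindent{\bf(b)} Let $f,g:[0,\infty)\to[0,\infty)^3$ be $f(x)=(x,2x,3x)$ and $g(y)=(y,y,y)$. Then $\Gamma$ has no balanced component, and the fibre product, a point, exists stably. Similarly, two surfaces which cross transversely inside the boundary of $[0,\infty)\times\R^3$ have a stable fibre product, a curve. Neither pair is transverse in the sense of \cite{Joyc1} or \cite{Joyc2}.
\smallskip

\noindent{\bf(c)} Let $f,g:[0,\infty)\to[0,\infty)^2$ both be the diagonal map. The pair is tame, with fibre product $[0,\infty)$. But $\Gamma$ has a balanced component containing a cycle, so existence is not stable. For the unfolding $\tilde f(x,t)=(x,e^tx)$, the solution set is the union of $\{x=y=0\}$ and $\{x=y,\ t=0\}$.
\end{ex}

\begin{rem}
\label{remjet}
One would like a pointwise criterion for existence with neither stability nor tameness. No condition on the Taylor series of $f,g$ at the points of $\Sigma$ can be such a criterion. Take $X=\R^2$, $Z=\R$, and $g$ the inclusion of $0$. For $f_1=0$ the fibre product is $\R^2$. Let $f_2=\exp(-u_1^{-2}-u_2^{-2})$, extended by zero to the axes. At each of its zeros $f_2$ has the same Taylor series as $f_1$, but it has no fibre product with $g$. For if $\iota:W\to\R^2$ were one, with $\iota(w)=0$, both axes would lift to curves in $S_w$. Then $\iota|_{S_w}$ would be a submersion at $w$ with image in the axes, which is impossible.

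Fibre products of pairs which are not tame can also be singular as subsets of $M$. Joris \cite{Jori} proved that a real function is smooth if its square and cube are. So among manifolds without boundary, $x\mapsto x^2$ and $y\mapsto y^3$ have fibre product $\R$, mapping onto the cusp by $t\mapsto(t^3,t^2)$.
\end{rem}

\section{Maps along which all fibre products exist}
\label{s5}

Call $f:X\to Z$ {\it submersive on strata\/} if $\mathrm df:T_xS_x\to T_zS_z$ is surjective for all $x\in X$, where $z=f(x)$. If $f$ is interior, $\alpha:Q\to P_x$ has a dual $\alpha^*:\Hom(P_x,\N)\to\Hom(Q,\N)$. The next theorem is proved in \S\ref{s8}.

\begin{thm}
\label{thmC}
Let $f:X\to Z$ be a morphism in $\cC$.
\begin{itemize}
\item[{\bf(a)}] Let $\cC=\Mangc$. Then $X\times_ZY$ exists for every interior $g:Y\to Z$ if and only if $f$ is interior and submersive on strata, and $\alpha^*$ is surjective at every $x\in X$.
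\item[{\bf(b)}] Let $\cC=\Mangc$ or $\Manc$. Then $X\times_ZY$ exists for every morphism $g:Y\to Z$ if and only if $f$ is locally diffeomorphic to a projection $Z'\times V\to Z'$, with $Z'$ open in $Z$.
\item[{\bf(c)}] Let $\cC=\Manst$. Then $X\times_ZY$ exists for every morphism $g:Y\to Z$ if and only if $f$ is submersive on strata, and at each $x\in X$ no two generators of $Q$ have the same finite image under $\alpha$.
\end{itemize}
\end{thm}

\begin{rem}
The condition on $\alpha^*$ in (a) is the combinatorial form of {\it weak semistability\/} of Abramovich and Karu \cite{AbKa}; see also Molcho \cite{Molc}. The arguments with cones in \S\ref{s8} are of a kind familiar from that theory. Part (b) shows that the local projections, which for strongly smooth maps are the submersions of \cite[\S 5]{Joyc1}, cannot be replaced by any larger class. Part (c) also allows maps such as $\partial Z\to Z$.
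\end{rem}

\section{Proof of Theorem \ref{thmB}}
\label{s6}

Suppose $f,g$ are tame at $m$. By Proposition \ref{propbranch}, a solution near $m$ with connected domain has a visible type $F_1$, and factors uniquely as an interior map to $W_{F_1}$ followed by $j_{F_1}$. We use this repeatedly. The first part of the theorem follows from the next two propositions. The second part then follows from \eqref{eqk}, since $K_0=0$ and $K_{F_1}\subseteq K_F$ for $F_1\subseteq F$.

\begin{prop}
\label{propsuff}
If the conditions of Theorem\/ {\rm\ref{thmB}} hold, then $j_F:W_F\to M$ is a fibre product near $m$. Moreover $R_1\mapsto F\cap\pi_F^{-1}(R_1)$ is a bijection from the faces of $F'$ to the visible faces.
\end{prop}

\begin{proof}
Write $k=k(F)$, and let $F_1$ be visible. The element $\rho$ of Definition \ref{dfncon}(i) is a nonnegative function on $F'$. Its zero set is a face $R_1$ with $F\cap\pi_F^{-1}(R_1)=F_1$, so the cone of $R_1$ is spanned by $\pi_F(F_1)$. The dual of $N_F\to N_{F_1}$ is the map $(F_1')^\gp\to(F')^\gp$ taking $\pi_{F_1}(p)$ to $\pi_F(p)$. It is split injective by Definition \ref{dfncon}(ii), and takes the cone of $F_1'$ onto that of $R_1$. So it is an isomorphism $F_1'\to R_1$.

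The restriction of $j_F$ to the face $X_{R_1}\times\R^k$ of $W_F$ is a solution of type $F_1$. It therefore factors through an interior germ
\[
\phi:X_{R_1}\times\R^k\longrightarrow W_{F_1}=X_{F_1'}\times\R^k,
\]
which induces the above isomorphism on monoids. On the strata $0\times\R^k$, both $j_F$ and $j_{F_1}$ are smooth embeddings into $0\times\R^d$. So $\phi$ restricts to an immersion $\R^k\to\R^k$. By Lemma \ref{lemift}, $\phi$ is a diffeomorphism near $0$. Thus $j_{F_1}:W_{F_1}\to M$ factors smoothly through $W_F$ near $0$.

There are finitely many $F_1$, and each $j_{F_1}$ is a topological embedding. So we can choose $U$ for which all these factorizations are defined over $U$. Then every solution in $U$ factors smoothly through $W_F$, and does so uniquely as $j_F$ is injective.

This proves the universal property in $\Mangc$, and in $\Manc$ if $F'$ is free. If $\cC=\Manst$, then by Example \ref{exgraph} $F'$ is free and $j_F$ is strongly smooth. Also each boundary coordinate of $W_F$ is the pullback of a boundary coordinate of $M$ times a positive function. So strongly smooth solutions have strongly smooth lifts.

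Finally, each face $R_1$ of $F'$ gives a solution of type $F\cap\pi_F^{-1}(R_1)$ through $m$. This type is visible, and its image spans the cone of $R_1$. We saw above that every visible face arises in this way.
\end{proof}

\begin{prop}
\label{propnec}
If a fibre product $\iota:W\to M$ exists in $\cC$ near $m$, the conditions of Theorem\/ {\rm\ref{thmB}} hold.
\end{prop}

\begin{proof}
Let $w\in W$ be the point over $m$, with centred chart $X_R\times\R^k$. For each face $R_1$ of $R$, the restriction of $\iota$ to $X_{R_1}\times\R^k$ is a solution, of some visible type $F(R_1)$. It factors through an interior germ
\[
\phi_{R_1}:X_{R_1}\times\R^k\longrightarrow W_{F(R_1)}.
\]
This is injective since $\iota$ is. Applying invariance of domain to the interiors gives
\begin{equation}
\rank R_1+k\le\rank F(R_1)'+k(F(R_1)).
\label{eqdim}
\end{equation}

We claim that {\it for each visible $F_1$ there is a face $R_1$ with $F(R_1)=F_1$, such that $\phi_{R_1}$ induces an isomorphism $F_1'\to R_1$, and $k=k(F_1)$.}

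Choose generators $\rho_1,\ldots,\rho_n$ of the monoid $\Hom(F_1',\N)$, taking a basis if $F_1'$ is free. Define an interior map
\[
\gamma:[0,\infty)^n\times\R^{k(F_1)}\longrightarrow W_{F_1},\qquad\gamma^*\lambda_p=\textstyle\prod_it_i^{\rho_i(p)},
\]
which is the identity on the second factor. Then $\gamma(0)=0$, and $j_{F_1}\circ\gamma$ is a solution in $\cC$; for $\cC=\Manst$ this follows from Example \ref{exgraph}. So it lifts to a germ $\tilde\gamma$ into $W$ with $\tilde\gamma(0)=w$. Let $R_1$ be the type of $\tilde\gamma$. Then $F(R_1)=F_1$, and $\phi_{R_1}\circ\tilde\gamma=\gamma$ as $j_{F_1}$ is injective.

On the strata through the origins, this equation factors the identity map of $\R^{k(F_1)}$ through $\R^k$. Hence $k\ge k(F_1)$. On monoids, using \eqref{eqI}, it gives a factorization
\[
F_1'\longrightarrow R_1\longrightarrow\N^n
\]
of $p\mapsto(\rho_1(p),\ldots,\rho_n(p))$. The $\rho_i$ generate the dual lattice of $(F_1')^\gp$, so $(F_1')^\gp\to\Z^n$ is split injective. Hence so is $(F_1')^\gp\to R_1^\gp$, and $\rank R_1\ge\rank F_1'$. By \eqref{eqdim}, both inequalities are equalities. Thus $k=k(F_1)$, and $(F_1')^\gp\to R_1^\gp$ is an isomorphism. Under this isomorphism all $\rho_i$ are nonnegative on $R_1$, so $R_1\subseteq F_1'$. This proves the claim.

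Apply the claim to $F=F(R)$. It gives a face $R_1$ with $\rank R_1=\rank F'$, and shows that $k=k(F)$. Then \eqref{eqdim} for $R$ gives $\rank R\le\rank R_1$, so $R_1=R$. We may therefore identify $R$ with $F'$. Then $\iota^*\lambda_p$ is $\lambda_{\pi_F(p)}$ times a positive function for $p\in F$, and is zero for $p\notin F$. In particular, $F'$ is free if $\cC=\Manc$.

Now let $F_1$ be any visible face, and $R_1$ as in the claim. Then $F_1=F(R_1)=F\cap\pi_F^{-1}(R_1)$. So $F_1\subseteq F$, and an element of $\Hom(R,\N)$ with zero set $R_1$ gives Definition \ref{dfncon}(i). The isomorphism $F_1'\to R_1$ takes $\pi_{F_1}(p)$ to $\pi_F(p)$. It therefore identifies $N_F\to N_{F_1}$ with the restriction map $\Hom(R^\gp,\Z)\to\Hom(R_1^\gp,\Z)$, which is surjective. So the visible faces are conical with top face $F$, and all have $k(F_1)=k$.
\end{proof}

\section{Proof of Theorem \ref{thmA}}
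\label{s7}

Unfolding $f$ and $g$ adds coordinates to $\R^d$. It does not change $P,Q,\alpha,\beta$ or the value of $D$ at the base point. So it does not change the active faces or condition (C), and it preserves (T).

Suppose (T) and (C) hold. Then $K_{F_1}=0$ for every active $F_1$. So $f,g$, and all their unfoldings, are log transverse at the base point. Theorem \ref{thmB} now gives stable existence. The description of $X\times_ZY$ follows from Proposition \ref{propsuff} and \eqref{eqk}, as $j_F$ is a topological embedding.

Conversely, suppose the fibre product exists stably at $m$. We will only need to unfold one of the two maps. First take $\tilde f(\,\cdot\,,\tau)=\tau\circ f$, where $\tau\in\Hom(Q^\gp,\R)\times\R^c$ acts in the chart on $Z$ as in Proposition \ref{propgen}(b). This is a morphism in $\cC$. For each active $F$ it adds $(\tau_2,\tau_1|_{K_F})$ to $(h,D|_{K_F})$, so $\tilde f,g$ are log transverse at the base point. Their fibre product exists, so (C) holds by Theorem \ref{thmB}.

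Now suppose (T) fails. After a linear change of coordinates on $\R^c$, the function $H(u)=h_c(0,u)$ on $\R^d$ has $H(0)=0$ and $\mathrm dH(0)=0$. Unfold $f$ by adding $(v_1,\ldots,v_{c-1},st)$ to its $\R^c$ component, with parameters $v_i,s,t$. On the stratum through the base point, both maps take values in $0\times\R^c$. So the solutions in this stratum are given by $v_i=-h_i(0,u)$ for $i<c$, and $(u,s,t)\in\Omega$, where
\[
\Omega=\{(u,s,t)\in\R^{d+2}:H(u)+st=0\}.
\]
By hypothesis there is a fibre product $W$ near the base point. Let $w\in W$ lie over the base point. Then we get a smooth germ $\psi:S_w\to\R^{d+2}$ with image in $\Omega$. Every smooth curve germ $(\R,0)\to(\Omega,0)$ defines a solution in $\cC$. This lifts to a curve through $w$, which lies in $S_w$ since $\R$ has only one stratum. For $\xi\in\R^d$, apply this to the curves
\[
r\mapsto(0,r,0),\qquad r\mapsto(0,0,r),\qquad r\mapsto\bigl(r\xi,\ r,\ -H(r\xi)/r\bigr).
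\]
The last is smooth and passes through $0$, because $H$ vanishes to second order. Their tangent vectors span $\R^{d+2}$. So $\psi$ is a submersion at $w$, and $\Omega$ contains a neighbourhood of $0$. But $(0,r,r)\notin\Omega$ for $r\ne0$. This contradiction proves (T). \qed

\section{Proof of Theorem \ref{thmC}}
\label{s8}

By symmetry, the necessity argument of \S\ref{s7} works if we unfold only $g$. The unfoldings used there are interior if $g$ is. So in each part of Theorem \ref{thmC}, existence for all the stated $g$ is equivalent to (T) and (C) holding for all of them, at all points.

Write $\sigma_x,\sigma_y,\sigma_z$ for the real cones dual to $P_x,P_y,Q$. The {\it lattice\/} of a face of one of these cones means the group of lattice points in its span. The annihilator of a face $P_1\subseteq P_x$ is a face of $\sigma_x$, and it is the cone $\sigma_{x'}$ for the points $x'$ in the stratum of $P_1$.

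\medskip
\noindent{\it Necessity in {\rm(a)}.} Fix $x\in X$, and lattice points $\rho_0,\rho_1$ in the interior of $\sigma_z$. Let $Y$ be a neighbourhood of $0$ in $[0,\infty)^2$, with coordinates $s,t$. Define an interior map $g$ by $g^*\lambda_q=s^{\rho_0(q)}t^{\rho_1(q)}$, with $\R^c$ component zero. Since $S_0$ is a point, (T) shows that $f$ is submersive on strata.

The faces of $P=P_x\times\N^2$ generated by $s$ and by $t$ are admissible with $G=0$, so they are active. The top face $F$ contains both, so $F=P_1\times\N^2$ for a face $P_1$ of $P_x$. Admissibility gives $\alpha(Q)\subseteq P_1$. Hence $f$ is interior, and
\[
N_F=\{(\mu,n_0,n_1)\in\Hom(P_1^\gp,\Z)\times\Z^2:\mu\circ\alpha=n_0\rho_0+n_1\rho_1\}.
\]
Let $F_1$ be the face generated by $t$. Definition \ref{dfncon}(i) gives $(\mu,n_0,0)\in N_F$ with $\mu\in\Hom(P_1,\N)$ and $n_0>0$. As $P_1$ is a face, $\mu$ extends to an element of $\Hom(P_x,\N)$. So a positive multiple of $\rho_0$ lies in $\alpha^*\Hom(P_x,\N)$. Since $\rho_0$ was arbitrary and $\alpha^*(\sigma_x)$ is closed, $\alpha^*(\sigma_x)=\sigma_z$.

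Now choose $\rho_0$ in $\alpha^*\Hom(P_x,\N)$. Definition \ref{dfncon}(ii) gives an element $(\mu,n_0,1)\in N_F$. So $\rho_1$ lies in the image of the lattice of $\sigma_x$. The interior lattice points of $\sigma_z$ generate its lattice, so $\alpha^*$ is surjective on lattices.

Apply this at the points $x'$ near $x$. We find that $\alpha^*$ maps each face $\kappa$ of $\sigma_x$ onto a face of $\sigma_z$, and the lattice of $\kappa$ onto the lattice of that face. Given $\rho\in\Hom(Q,\N)$, let $\mu$ be a vertex of the polyhedron $\sigma_x\cap(\alpha^*)^{-1}(\rho)$, and $\kappa$ the smallest face containing $\mu$. As $\mu$ is a vertex, $\alpha^*$ is injective on the span of $\kappa$. It is therefore an isomorphism on the lattice of $\kappa$, and $\mu$ is a lattice point. Thus $\alpha^*$ is surjective on monoids.

\medskip
\noindent{\it Sufficiency in {\rm(a)}.} Let $g$ be interior. Condition (T) is clear. The face $P$ is admissible, and $K_P=0$ because $\alpha$ is injective on $Q^\gp$. We have $N_P=\{(\mu,\nu):\alpha^*\mu=\beta^*\nu\}$.

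Let $F_1=P_1\times P_2$ be admissible, and let $\kappa_1\subseteq\sigma_x$, $\kappa_2\subseteq\sigma_y$, $\kappa\subseteq\sigma_z$ be the annihilators of $P_1,P_2,G_{F_1}$. By the hypothesis at points in the stratum of $P_1$, $\alpha^*$ maps the lattice points of $\kappa_1$ onto those of $\kappa$. Choose a rational $\nu$ in the relative interior of $\kappa_2$. Then $\beta^*\nu$ is in the relative interior of $\kappa$, so it equals $\alpha^*\mu$ for a rational $\mu$ in the relative interior of $\kappa_1$. A multiple of $(\mu,\nu)$ gives Definition \ref{dfncon}(i). The case $F_1=0$ shows that $P$ is active.

Extend an element of $N_{F_1}$ to an integral functional $(\mu,\nu)$ on $P^\gp$. Then $\alpha^*\mu-\beta^*\nu$ lies in the lattice of $\kappa$. We can make it zero by adding to $\mu$ an element of the lattice of $\kappa_1$, which does not change $\mu$ on $P_1$. This gives Definition \ref{dfncon}(ii), so (C) holds.

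\medskip
\noindent{\it Part {\rm(b)}.} If $f$ is locally a projection $Z'\times V\to Z'$, the fibre product is locally $g^{-1}(Z')\times V$. Conversely, suppose all fibre products along $f$ exist. The test maps in the proof of necessity in (a) have domains in $\Manc$, so its conclusions hold in both categories.

Let $g$ be the inclusion of the point $z$. The active faces are those $P_1\subseteq P_x$ with $\alpha^{-1}(P_1)=0$, and by (C) there is a largest one. Dually, there is a smallest face $\kappa_1$ of $\sigma_x$ which maps onto $\sigma_z$. The vertex argument above, with $\rho$ interior, produces a face mapping isomorphically onto $\sigma_z$. This face contains $\kappa_1$, and so equals it. Thus $\alpha^*$ identifies $\kappa_1$ with $\sigma_z$, together with their lattices.

Each extremal ray of $\sigma_x$ maps to $0$, or onto an extremal ray $\ell$ of $\sigma_z$. Suppose two of them map onto the same $\ell$. The smallest face $\kappa$ containing both has their sum in its relative interior, so it also maps onto $\ell$. The previous paragraph, applied at a point $x'$ with $\sigma_{x'}=\kappa$, shows that there is a smallest face of $\kappa$ mapping onto $\ell$. So the two rays coincide. Hence every extremal ray of $\sigma_x$ lies in $\kappa_1$ or in $\Ker\alpha^*$.

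It follows that $\sigma_x=\kappa_1\times(\sigma_x\cap\Ker\alpha^*)$, compatibly with lattices. That is, $P_x\cong Q\times R$ for a toric monoid $R$, with $\alpha$ the inclusion of the first factor. As $f$ is submersive on strata, Lemma \ref{lemift} lets us include the $f^*\lambda_q$ and the $\R^c$ components of $f$ in a chart at $x$. In this chart $f$ is a projection.

\medskip
\noindent{\it Part {\rm(c)}.} Suppose $f$ satisfies the conditions. Then (T) holds for every $g$. In the graph $\Gamma$, each vertex coming from $X$ meets at most one edge. A cycle avoiding $\infty$ would pass through such a vertex, so there are no such cycles, and Corollary \ref{corst} applies.

Conversely, taking $g$ to be the inclusion of a point shows that $f$ is submersive on strata. Suppose two generators of $Q$ have the same image $p\ne\infty$ under $\alpha$. Define $g$ near $0\in[0,\infty)$, with $\R^c$ component zero, by setting $g^*\lambda_q=e^{A(q)(x)}y$ for the generators $q$ with $\alpha(q)=p$, and $g^*\lambda_q=0$ for the other generators. Then $g$ is strongly smooth, and the vertices $p,y$ form a balanced component of $\Gamma$ with at least two edges. So (C) fails, a contradiction. \qed

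\end{document}
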